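\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\gb}{\mathbf{g}_b}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}

\title{Total scalar curvature of bubbles and Einstein desingularizations}
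\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozuch proved that a spherical or hyperbolic $4$-orbifold with a singularity $\RR^4/\ZZ_2$ is not a Gromov-Hausdorff limit of smooth Einstein $4$-manifolds. We give a short and local proof, with no integrability assumption. It uses neither the gluing-perturbation description of degenerating Einstein metrics nor the asymptotic expansion of Ricci-flat ALE metrics. A conformal change and a cut-off turn a neighborhood of the bubble into a metric which is flat outside a compact set. The Bianchi identity shows that its total scalar curvature is comparable to the rescaled Einstein constant, while the finite-dimensional \L ojasiewicz inequality shows that it is much smaller.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Riemannian metric $g$ is Einstein when
\begin{equation}
\Ric(g)=\Lambda g
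\end{equation}
for a constant $\Lambda$. In dimension $4$, a noncollapsing sequence of such metrics degenerates only at isolated points. The limit is an Einstein orbifold, and rescaling at its singular points produces Ricci-flat ALE spaces, called bubbles \cite{and89,bkn}. Anderson asked whether every Einstein orbifold arises in this way, see \cite{andsurv}. Ozuch showed that the answer is no, and this article gives a short proof of his theorem.

\subsection*{Desingularization of spherical and hyperbolic orbifolds}

The statement is the following.

\begin{thm}[Ozuch \cite{ozu}]\label{main}
Let $(M_o,\mathbf{g}_o)$ be a $4$-orbifold of constant curvature $1$ or $-1$ with at least one singular point modeled on $\RR^4/\ZZ_2$. Then no sequence of smooth Einstein $4$-manifolds converges to $(M_o,\mathbf{g}_o)$ in the Gromov-Hausdorff sense.
\end{thm}

As usual, $\ZZ_2$ acts by $\pm1$ and the Einstein constants are bounded along the sequence. The bound is automatic in the setting of \cite{ozu}, where the metrics have unit volume on a closed manifold $M$, because the Gauss-Bonnet formula gives $\Lambda^2\leqslant12\pi^2\chi(M)$. We prove a local statement, which contains Theorem \ref{main}.

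\begin{thm}\label{local}
Let $(X,p)$ be a pointed Gromov-Hausdorff limit of complete Einstein $4$-manifolds with bounded Einstein constants. Then no ball centered at $p$ is isometric to a ball centered at a singular point of $\mathbb{S}^4/\ZZ_2$ or $\mathbb{H}^4/\ZZ_2$.
\end{thm}

\subsection*{Earlier proofs}

The underlying obstruction was found by Biquard \cite{biq} for Eguchi-Hanson bubbles. The proof of Theorem \ref{main} in \cite{ozu} starts from the theory of \cite{ozu1,ozu2}, which recovers every Einstein metric near an orbifold by gluing and perturbation. It refines the glued metric by solving a linearized equation on the bubble, evaluates the resulting obstruction through the expansion at infinity and the renormalized volume of Biquard and Hein \cite{bh}, and then controls the nonintegrable deformations of the bubble. Yao \cite{yao} follows this scheme for hyperbolic orbifolds in higher dimensions. Huang and Ozuch \cite{ho} prove the stronger result that all compact spherical and hyperbolic $4$-orbifolds with isolated singularities are isolated among Einstein orbifolds. This requires an analysis of trees of bubbles, which we do not treat.

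Our proof uses none of these results. There is no inverse to estimate on a degenerating manifold, no deformation theory of the orbifold, and no expansion of the metric to compute. Besides the classical compactness theory, the inputs are a Kato inequality, the Li-Yau heat kernel bound, Fredholm theory on one fixed ALE manifold, and the \L ojasiewicz inequality in finite dimensions.

\subsection*{The total scalar curvature of a flattened bubble}

Rescale a hypothetical sequence so that it converges to a bubble $(N,\gb)$. Then $\Ric(g_n)=3\kappa_ng_n$ with $0\neq\kappa_n\to0$. The argument has three steps.

\begin{enumerate}
\item Since the Weyl curvature of the orbifold vanishes, $g_n$ agrees with the metric of constant curvature $\kappa_n$ up to $O(r^{-4})$, out to a radius $R_n$ with $R_n^{-6}=o(\kappa_n)$. This is Proposition \ref{neck}.
\item Let $u\sim r^2$ solve $\Delta u=8$ on $N$. We multiply $g_n$ by $(1+\kappa_nu/4)^2$, which imitates stereographic projection, and cut it off to the flat metric at radius $R_n$. The Bianchi identity shows that the resulting metric $\hat g_n$ satisfies
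\begin{equation}\label{first}
\int_N\scal(\hat g_n)\,dv_{\hat g_n}=-\frac{\kappa_n}{4}\int_N|\nabla^2u-2\gb|^2dv_{\gb}+o(\kappa_n).
\end{equation}
The integral on the right is positive because $N$ is not flat.
\item The metric $\hat g_n$ is almost critical for the Einstein-Hilbert action, and analyticity forces
\begin{equation}\label{second}
\Big|\int_N\scal(\hat g_n)\,dv_{\hat g_n}\Big|\leqslant CR_n^{-6}.
\end{equation}
This is Proposition \ref{action}, and it contradicts \eqref{first}.
\end{enumerate}

\subsection*{Origin of the tools}

The function $u$ and its Hessian come from \cite{biq,bh}. The use of the Bianchi identity is that of Schoen's Pohozaev identity \cite{sch}, which is also central in \cite{ozu}. The differential inequality for $|W|^{1/3}$ goes back to \cite{bkn,gl}, and coordinates on necks to \cite{ac,ban}. Analytic families of metrics which are Einstein up to a finite-dimensional error are due to Koiso \cite{koi}, and they are how \cite{ozu} handles nonintegrability. Constant tensors are treated separately in the weighted spaces, as in \cite{ozu2}.

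The estimate \eqref{second} is of \L ojasiewicz-Simon type \cite{sim}. Its closest relatives are the inequality of Deruelle and Ozuch \cite{do} for ALE metrics and the inequality for the action on Ricci-flat trees in \cite{oai}. Applied to $\hat g_n$, they see the full size of the cut-off error and do not give \eqref{second} in the nonintegrable case. What appears to be new here is the reduction to a metric which is flat at infinity, together with the use of a growing weight to show that the cut-off error barely affects the finite-dimensional obstruction.

\section{Degeneration at a singularity $\RR^4/\ZZ_2$}\label{sec1}

In this section we assume that a sequence $(M_n,g_n)$ contradicts Theorem \ref{local}, and we describe it near its bubble.

\begin{note}
Constants are independent of $n$, which is taken large, and we pass to subsequences freely. We denote by $\e$ the flat metric, and we set $\Delta=\tr\nabla^2$ and $\E(g)=\Ric(g)-\frac12\scal(g)g$. For a radius function $r$, the notation $T=O(w)$ means $|\nabla^jT|\leqslant C_jr^{-j}w$ for every $j\geqslant0$. On a domain of unit size we take $r=1$.
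\end{note}

\begin{defn}
In this article, an \emph{ALE manifold} is a complete manifold $(N,\gb)$ with a chart $x$ which identifies the complement of a compact set with $\{|x|>r_0\}\subset\RR^4/\ZZ_2$, and in which $\gb=\e+O(|x|^{-4})$. We denote by $r\geqslant1$ a smooth function on $N$ equal to $|x|$ near infinity.
\end{defn}

\subsection{The bubble and the neck}

We use the compactness theory in the following form. Consider a pointed Gromov-Hausdorff convergent sequence of complete Einstein $4$-manifolds with bounded Einstein constants. The limit has Hausdorff dimension $4$ if and only if the volumes of the unit balls at the base points are bounded below, and then the volumes of balls converge \cite{col,cc}. In that case the limit is an Einstein orbifold with isolated singularities, and the convergence is smooth away from them \cite{and89,bkn,cn}. Moreover, a complete Ricci-flat $4$-manifold with Euclidean volume growth is asymptotic to some $\RR^4/\Gamma$, so its asymptotic volume ratio is $1/|\Gamma|$ \cite{bkn,cn}.

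\begin{lem}\label{bubble}
After rescaling, $\Ric(g_n)=3\kappa_ng_n$ with $0\neq\kappa_n\to0$. There are points $p_n$ and radii $L_n\geqslant|\kappa_n|^{-1/3}$ with $\kappa_nL_n^2\to0$ such that:
\begin{enumerate}
\item $(M_n,g_n,p_n)$ converges smoothly to a complete nonflat Ricci-flat manifold $(N,\gb)$;
\item the Weyl curvature satisfies $\sup_{\partial B(p_n,L_n)}|W|=o(\kappa_n)$;
\item whenever $t_n\to\infty$ and $t_n\leqslant L_n$, the sequence $(M_n,t_n^{-2}g_n,p_n)$ converges to $(\RR^4/\ZZ_2,\e,0)$, smoothly away from $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Before rescaling, the convergence is smooth on a punctured ball around $p$. So the Einstein constants tend to $\pm3$, and $W\to0$ locally uniformly on this punctured ball. The curvature cannot stay bounded near the singular point $p$. Let $p_n\to p$ maximize $|\Rm|$ on a ball of fixed small radius, and rescale so that $|\Rm|(p_n)=1$. This gives (1). We obtain (2) by letting the radius, measured before rescaling, tend to $0$ slowly enough.

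The volume density at $p$ is $\frac12$. By the Bishop-Gromov inequality, the asymptotic volume ratio of $N$ is at least $\frac12$. It is not $1$ since $N$ is not flat, so it equals $\frac12$. By the same monotonicity, the volume ratio of $B(p_n,at_n)$ tends to $\frac12$ for every $a>0$. A limit in (3) is therefore a Ricci-flat orbifold in which all balls around the base point have volume ratio $\frac12$. By the equality case of the Bishop-Gromov inequality, it is $\RR^4/\ZZ_2$.
\end{proof}

\subsection{Decay of the Weyl curvature}

Set $\varrho=1+d(p_n,\cdot)$.

\begin{prop}\label{weyl}
There are radii $R_n\to\infty$ with
\begin{equation}\label{Rn}
|\kappa_n|R_n^6\to\infty\quad\text{and}\quad|\kappa_n|R_n^6\leqslant\log R_n,
\end{equation}
such that $|W|\leqslant C(\varrho^{-6}+R_n^{-6})$ on $B(p_n,L_n)$.
\end{prop}

\begin{proof}
We drop the index $n$ and write $B=B(p_n,L)$. An Einstein $4$-manifold satisfies $\Delta W=\Rm*W$ and the refined Kato inequality $|\nabla W|^2\geqslant\frac53|\nabla|W||^2$ \cite{bkn,cgh}. Hence, where $W\neq0$,
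$$|W|\Delta|W|\geqslant\tfrac23|\nabla|W||^2-C(|W|+|\kappa|)|W|^2.$$
For $f=|W|^{1/3}$, this and Young's inequality give
$$(|\kappa|-\Delta)f\leqslant C(f^4+|\kappa|^{4/3})\quad\text{on }\{f>0\}.$$

The metric $|\kappa|g$ is noncollapsed and has bounded Ricci curvature. By \cite{ly}, its heat kernel on $B\times B$ is at most $Ct^{-2}e^{-d^2/5t}$ for $t\leqslant1$, and at most $C$ for $t\geqslant1$. Integrating against $e^{-t}dt$ and scaling back, the positive Green kernel $G$ of $|\kappa|-\Delta$ satisfies $G(x,y)\leqslant Cd(x,y)^{-2}$ on $B\times B$. Since $\vol B(x,t)\leqslant Ct^4$ for $t\leqslant3L$, a dyadic decomposition gives
\begin{equation}\label{conv}
\int_B\frac{\varrho(y)^{-2-a}}{d(x,y)^2}\,dy\leqslant C_a
\begin{cases}
\varrho(x)^{-2}&\text{if }a>2,\\
\varrho(x)^{-a}&\text{if }0<a<2,\\
L^{-a}&\text{if }-2\leqslant a<0.
\end{cases}
\end{equation}
The function $f-C\int_BG(\cdot,y)(f^4+|\kappa|^{4/3})\,dy$ is negative where $f=0$, and by the maximum principle it has no positive interior maximum elsewhere. Therefore
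\begin{equation}\label{green}
f(x)\leqslant\sigma+C\int_B\frac{f(y)^4}{d(x,y)^2}\,dy,\qquad\sigma:=\sup_{\partial B}f+C|\kappa|^{4/3}L^2.
\end{equation}
By Lemma \ref{bubble}, $\sigma^3=o(\kappa)$, and so $\sigma^3L^2\to0$.

We apply \eqref{green} twice. Let $w=\varrho^{-3/2}+\sigma(L/\varrho)^{1/4}$ and $Q=\sup_Bf/w$. Given $\eta>0$, Lemma \ref{bubble} provides $K$ such that $f^3\leqslant\eta\varrho^{-2}$ where $\varrho\geqslant K$, while $f$ is bounded where $\varrho\leqslant K$. Thus $f^4\leqslant C_K\varrho^{-6}+\eta Q\varrho^{-2}w$ on $B$. Then \eqref{conv} and \eqref{green} give $Q\leqslant C_K'+C\eta Q$, with $C$ independent of $\eta$. Taking $\eta$ small, we find that $Q$ is bounded.

It follows that $f^4\leqslant C(\varrho^{-6}+\sigma^4L\varrho^{-1})$, and a second application gives
$$f\leqslant C(\varrho^{-2}+\sigma+\sigma^4L^2)\leqslant C(\varrho^{-2}+\sigma).$$
It remains to define $R$ by $|\kappa|R^6=\min\big(|\kappa|\sigma^{-3},\frac16|\log|\kappa||\big)$.
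\end{proof}

\subsection{Coordinates on the neck}

The next proposition and \eqref{Rn} are all that we keep from this section.

\begin{prop}\label{neck}
The manifold $(N,\gb)$ is ALE. There are metrics on $\{r\leqslant2R_n\}\subset N$, still denoted $g_n$, which satisfy $\Ric(g_n)=3\kappa_ng_n$, converge smoothly to $\gb$ on compact sets, and obey
\begin{equation}\label{chart}
g_n=\Big(1+\frac{\kappa_nr^2}{4}\Big)^{-2}\e+O(r^{-4})
\end{equation}
outside a fixed compact set.
\end{prop}

\begin{proof}
\emph{A rough chart.} Fix a small $\eta>0$. By Lemma \ref{bubble}(3), for $K$ large, each dyadic annulus in $\{K\leqslant\varrho\leqslant L_n\}$ has a chart with values in $\RR^4/\ZZ_2$ in which the metric is nearly flat. The transition maps are close to elements of $O(4)/\ZZ_2$. Rotating the charts one after the other and patching them, as in \cite{ac}, gives a single chart $y$ on the neck in which
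$$|g_n-\e|+|y||\partial g_n|\leqslant\eta\quad\text{and}\quad\big||y|/\varrho-1\big|\leqslant\eta.$$
All derivatives of the curvature are bounded at the scale of each annulus, so we can also arrange that $g_n=O(1)$ in this chart. We lift the metric to $\RR^4$.

Note that $R_n/L_n\to0$. Proposition \ref{weyl} and interior estimates for $\Delta W=\Rm*W$ give $W=O(|y|^{-6})$ for $|y|\leqslant100R_n$.

\emph{A sharp chart on one shell.} Take a dyadic $t$ with $4K\leqslant t\leqslant20R_n$, and divide lengths by $t$. On the shell $A=\{\frac12\leqslant|y|\leqslant2\}$ we get a metric $g$ with $\Ric(g)=3\lambda g$ and $W=O(\tau)$, where $\lambda=\kappa_nt^2$ and $\tau=t^{-4}$. Both numbers are small, after increasing $K$. The classical connection
$$D(\xi,a)=(\nabla\xi+\lambda a\,g,\ da-\xi)$$
on $T^*A\oplus\RR$ has curvature $(\xi,a)\mapsto(W(\cdot,\cdot)\xi,0)$, which is $O(\tau)$.

This bundle has a frame whose sections satisfy $Ds=O(\tau)$. Indeed, cover $A$ by two contractible pieces with connected intersection. On each piece, a radial gauge gives such a frame. On the intersection, the two frames differ by a constant matrix up to $O(\tau)$, so they can be matched and interpolated.

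Choose sections $s^i$ with $Ds^i=O(\tau)$ which equal $(dy^i,y^i)$ at one point. Since $D(dy^i,y^i)$ is small, $s^i$ is uniformly close to $(dy^i,y^i)$. Replace $s^i$ by its odd part under $y\mapsto-y$, and let $z^i$ be its scalar component. Then $z=(z^1,\dots,z^4)$ is odd, it is $C^1$-close to $y$, and
\begin{equation}\label{obata}
\nabla^2z^i+\lambda z^ig=O(\tau).
\end{equation}
For two solutions $a,b=O(1)$ of \eqref{obata}, the function $[a,b]:=\langle da,db\rangle+\lambda ab$ has differential $O(\tau)$. After a linear change of $z$ close to the identity, we thus have $[z^i,z^j]=\delta^{ij}+O(\tau)$. In the coordinates $z$, this reads
\begin{equation}\label{ginv}
g^{ij}=\delta^{ij}-\lambda z^iz^j+O(\tau).
\end{equation}

\emph{Patching.} Let $\tilde z$ be the chart of the next shell, written in the same units. On the overlap, $[\tilde z^i,z^j]=Q^{ij}+O(\tau)$ for a constant matrix $Q$. The function $a=\tilde z^i-\sum_jQ^{ij}z^j$ satisfies $[a,z^j]=O(\tau)$ for all $j$, so $|da|\leqslant C\tau+C|\lambda||a|$. Since $a$ is odd, $\sup|a|\leqslant C\sup|da|$. Together with \eqref{obata}, this gives $a=O(\tau)$. It follows that $QQ^T=\mathrm{Id}+O(\tau)$.

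The form of \eqref{ginv} is invariant under $O(4)$. We may therefore rotate the charts one after the other so that $\tilde z=z+O(\tau)$ on each overlap, and patch them with a partition of unity in $|y|$. The resulting map is odd, and on each shell it is $C^1$-close to an orthogonal transformation of $y$. It is therefore a chart. In the original units, $g_n^{ij}=\delta^{ij}-\kappa_nz^iz^j+O(|z|^{-4})$ in this chart. The substitution $z=x_n/(1+\kappa_n|x_n|^2/4)$ turns this into \eqref{chart} with $r=|x_n|$.

\emph{Transfer to $N$.} Let $\Xi_n$ be embeddings of an exhaustion of $N$ into $M_n$ which realize the convergence in Lemma \ref{bubble}(1). By \eqref{chart} and the Arzel\`a-Ascoli theorem, $x_n\circ\Xi_n$ converges smoothly to a chart $x$ at infinity of $N$ in which $\gb=\e+O(|x|^{-4})$. On a fixed annulus, the maps $\Xi_n$ and $x_n^{-1}\circ x$ become arbitrarily close. We interpolate between them there, keeping the first inside and the second outside, and pull back $g_n$.
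\end{proof}

\section{The Einstein-Hilbert action near a Ricci-flat ALE metric}\label{sec2}

In this section, $(N,\gb)$ is any Ricci-flat ALE manifold. Norms and covariant derivatives refer to $\gb$ unless a metric is indicated. Our goal is the following estimate.

\begin{prop}\label{action}
There is $\epsilon\in(0,1)$, depending only on $(N,\gb)$, with the following property. Let $R_n\to\infty$, and let $\hat g_n$ be metrics on $N$ converging smoothly to $\gb$ on compact sets, such that
$$\hat g_n=\gb+O(r^{-4}),\qquad\hat g_n=\e\ \text{ on }\{r\geqslant2R_n\},\qquad\Ric(\hat g_n)=O(R_n^{\epsilon-6}r^{-\epsilon}).$$
Then $\big|\int_N\scal(\hat g_n)\,dv_{\hat g_n}\big|\leqslant CR_n^{-6}$.
\end{prop}

\subsection{The action and its first variation}

We write $C^k_\beta$ for the weighted H\"older space of tensors of size $r^{-\beta}$, see Appendix \ref{app}. Fix a cut-off function $\zeta$ supported in the end of $N$ and equal to $1$ near infinity. We use the spaces of symmetric $2$-tensors
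$$\cX=\{\zeta k_\infty+k_0\ :\ k_\infty\text{ constant},\ k_0\in C^3_{3/2}\},\qquad\cY=C^1_{7/2},$$
with $\|k\|_\cX=|k_\infty|+\|k_0\|_{C^3_{3/2}}$. All metrics $g$ below lie in a small ball around $\gb$ in $\gb+\cX$, and $g_\infty$ denotes the limit of $g$ at infinity.

Let $\Gamma=\nabla^g-\nabla^{\gb}$. Since $\gb$ is Ricci-flat,
$$\scal(g)=\dv_g\big(g^{ij}\Gamma^k_{ij}-g^{kj}\Gamma^i_{ij}\big)+g^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big).$$
We therefore consider the classical first order form of the action,
$$\cS(g)=\int_Ng^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big)\,dv_g.$$
The integrand is a quadratic form in $\nabla g$ with coefficients analytic in $g$, and $|\nabla g|\leqslant Cr^{-5/2}$. So $\cS$ is real-analytic, and Taylor's formula gives
\begin{equation}\label{taylor}
|\cS(g+w)-\cS(g)-d\cS_g(w)|\leqslant C\int_N\big(|\nabla w|^2+r^{-5}|w|^2\big)\,dv_{\gb}.
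\end{equation}
If $g=g_\infty$ near infinity, then $\Gamma=O(r^{-5})$ and $\cS(g)=\int_N\scal(g)\,dv_g$.

\begin{lem}\label{variation}
For $k\in\cX$, we have $|d\cS_g(k)|\leqslant C\|k\|_\cX\int_N|\Ric(g)|\,r^{-3/2}\,dv_{\gb}$.
\end{lem}

\begin{proof}
Let $Y$ be the vector field $\frac12\zeta\,g_\infty^{-1}k_\infty x$. Then $|k-\cL_Yg|\leqslant C\|k\|_\cX r^{-3/2}$, so it suffices to show that
$$d\cS_g(k)=-\int_N\langle\E(g),k-\cL_Yg\rangle_g\,dv_g.$$
Suppose first that $g$ and $k$ are constant near infinity. Then this is the usual first variation of the total scalar curvature, because $\E(g)$ is divergence-free and compactly supported, hence orthogonal to $\cL_Yg$. In general, cut off $g-g_\infty$ and $k-k_\infty$ at larger and larger radii. Both integrands stay bounded by $Cr^{-5}$, and we conclude by dominated convergence.
\end{proof}

\subsection{A finite-dimensional analytic family}

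Set $V(g)^k=g^{ij}\Gamma^k_{ij}$, and consider DeTurck's operator
\begin{align*}
\Phi(g)&=\Ric(g)-\tfrac12\cL_{V(g)}g\\
&=-\tfrac12g^{ij}\nabla_i\nabla_jg+a(g)*\nabla g*\nabla g+b(g)*\Rm(\gb),
\end{align*}
where $a$ and $b$ are analytic in $g$. It is a real-analytic map to $\cY$. Its linearization at $\gb$ is $P=-\frac12\Delta+\Rm(\gb)*$, and $P:\cX\to\cY$ is Fredholm by Appendix \ref{app}.

Let $\mathbf K\subset\cX$ be the kernel of $P$, and let $\mathbf C\subset\cY$ be a complement of its image. Let $\pi$ be the $L^2$-projection onto $\mathbf K$ over a compact domain so large that restriction to it is injective on $\mathbf K$. Then
\begin{equation}\label{iso}
\cX\times\mathbf C\to\cY\times\mathbf K,\qquad(k,c)\mapsto(Pk-c,\pi k)
\end{equation}
is an isomorphism. By the analytic implicit function theorem \cite{whi}, there is a real-analytic family $(g_v,c_v)$, defined for small $v\in\mathbf K$, with $(g_0,c_0)=(\gb,0)$ and
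$$\Phi(g_v)=c_v\in\mathbf C,\qquad\pi(g_v-\gb)=v.$$

\begin{lem}\label{loj}
There is $\theta>0$ such that, for small $v$ and all $k\in\cX$,
$$|d\cS_{g_v}(k)|\leqslant C|c_v|\,\|k\|_\cX\quad\text{and}\quad|\cS(g_v)|\leqslant C|c_v|^{1+\theta}.$$
\end{lem}

\begin{proof}
Write $g=g_v$ and $V=V(g)\in C^2_{5/2}$. The Bianchi identity applied to $\Ric(g)=c_v+\frac12\cL_Vg$ gives
$$\Delta_gV+\Ric(g)(V)=-2\dv_gc_v+d\tr_gc_v.$$
The operator on the left is a small perturbation of the isomorphism $\Delta:C^2_{7/4}\to C^0_{15/4}$. Hence $\|V\|_{C^2_{7/4}}\leqslant C|c_v|$, and so $|\Ric(g)|\leqslant C|c_v|r^{-11/4}$. Since $\frac{11}4+\frac32>4$, Lemma \ref{variation} gives the first inequality.

The function $F(v)=\cS(g_v)$ is real-analytic on a finite-dimensional ball, and $F(0)=0$. The \L ojasiewicz inequality \cite{loj} states that $|F|\leqslant C|dF|^{1+\theta}$ near $0$ for some $\theta>0$. By the first inequality, $|dF(v)|\leqslant C|c_v|$.
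\end{proof}

\subsection{Metrics which are flat at infinity}

\begin{proof}[Proof of Proposition \ref{action}]
Choose $\epsilon\in(0,1)$ such that $(6-\epsilon)(1+\theta)\geqslant6$, and write $R=R_n$. The assumptions imply that $\hat g_n-\gb\to0$ in $C^3_{3/2}$.

\emph{Gauge.} For a small vector field $\xi\in C^4_{1/2}$, consider the tension field of the diffeomorphism $\exp^{\gb}\xi:(N,g)\to(N,\gb)$, transported back along the geodesics. It is a smooth function of $(g,\xi)\in(\gb+C^3_{3/2})\times C^4_{1/2}$ with values in $C^2_{5/2}$. Its derivative in $\xi$ at $(\gb,0)$ is the isomorphism $\Delta$. The implicit function theorem gives $\xi_n\to0$ such that $\exp\xi_n$ is harmonic from $\hat g_n$ to $\gb$.

The push-forward $g_n'$ of $\hat g_n$ then satisfies $V(g_n')=0$, and $g_n'-\gb\to0$ in $C^3_{3/2}$. Moreover
$$\cS(g_n')=\int_N\scal(\hat g_n)\,dv_{\hat g_n}.$$
Indeed, this holds if $\xi_n$ is cut off at a large radius, and dominated convergence removes the cut-off. Finally, $\Phi(g_n')=\Ric(g_n')$ is the push-forward of $\Ric(\hat g_n)$ and is supported in $\{r\leqslant3R\}$. Hence
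\begin{equation}\label{source}
\|\Phi(g_n')\|_\cY\leqslant CR^{-5/2},\qquad\|\Phi(g_n')\|_{C^1_\epsilon}\leqslant CR^{\epsilon-6}.
\end{equation}

\emph{Comparison with the family.} Set $v=\pi(g_n'-\gb)$, which tends to $0$, and $w=g_n'-g_v\in\cX$. Then $\pi w=0$ and
$$(P+Q_n)w+c_v=\Phi(g_n'),\qquad\text{where }Q_n=\int_0^1\big(d\Phi_{g_v+sw}-P\big)\,ds.$$
By the formula for $\Phi$, the coefficients of $\nabla^2$, $\nabla$ and $1$ in $Q_n$ tend to zero in $C^1_0$, $C^1_{5/2}$ and $C^1_{7/2}$ respectively. So $Q_n\to0$ in operator norm, both from $\cX$ to $\cY$ and from $C^3_{\epsilon-2}$ to $C^1_\epsilon$. We apply the isomorphism \eqref{iso} in the first pair of spaces and Lemma \ref{growth} in the second, and absorb $Q_nw$ each time. By \eqref{source},
\begin{equation}\label{two}
\|w\|_\cX\leqslant CR^{-5/2},\qquad\|w\|_{C^3_{\epsilon-2}}+|c_v|\leqslant CR^{\epsilon-6}.
\end{equation}

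\emph{The value of the action.} Lemma \ref{loj} and \eqref{two} give
$$|\cS(g_v)|\leqslant CR^{-(6-\epsilon)(1+\theta)}\leqslant CR^{-6},\qquad|d\cS_{g_v}(w)|\leqslant CR^{\epsilon-6-5/2}\leqslant CR^{-6}.$$
Using the second bound of \eqref{two} inside radius $R$ and the first one outside, we also have
$$|\nabla w|+r^{-5/2}|w|\leqslant
\begin{cases}
CR^{-5}&\text{if }r\leqslant R,\\
CR^{-5/2}r^{-5/2}&\text{if }r\geqslant R.
\end{cases}$$
The square of the right-hand side has integral at most $CR^{-6}$. By \eqref{taylor}, we conclude that $|\cS(g_n')|\leqslant CR^{-6}$.
\end{proof}

\section{Obstruction to the desingularization}

We return to a sequence contradicting Theorem \ref{local}. Let $(N,\gb)$, $g_n$, $\kappa_n$ and $R_n$ be as in Proposition \ref{neck}.

\subsection{Conformal flattening of the neck}

We have $\Delta r^2=8+O(r^{-4})$ on $(N,\gb)$. By Appendix \ref{app}, there is a function $u=r^2+O(r^{-1})$ with $\Delta u=8$. Set
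$$h=\nabla^2u-2\gb=O(r^{-3}).$$
This tensor is trace-free, and it is divergence-free because $\gb$ is Ricci-flat. As observed in \cite{bh}, it does not vanish identically. Otherwise the flow of $\nabla u$ would consist of nontrivial homotheties, which is impossible since $0<\sup|\Rm(\gb)|<\infty$.

Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We define metrics on $N$ by
$$\hat g_n=\chi(r/R_n)\,\psi_n^2\,g_n+\big(1-\chi(r/R_n)\big)\e,\qquad\psi_n=1+\frac{\kappa_nu}{4}.$$

\begin{lem}\label{flat}
The metrics $\hat g_n$ converge smoothly to $\gb$ on compact sets, and $\hat g_n=\gb+O(r^{-4})$. Moreover,
$$\Ric(\hat g_n)=
\begin{cases}
O(|\kappa_n|r^{-3})&\text{on }\{r\leqslant R_n\},\\
O(R_n^{-6})&\text{on }\{R_n\leqslant r\leqslant2R_n\},
\end{cases}$$
and $\kappa_n^{-1}\Ric(\hat g_n)\to-\frac12h$ uniformly on compact sets.
\end{lem}

\begin{proof}
By \eqref{Rn}, $\kappa_nR_n^3\to0$. Hence $\psi_n=1+\kappa_nr^2/4+O(r^{-4})$ for $r\leqslant2R_n$. With \eqref{chart}, this gives the first two claims, and also the bound on $\{R_n\leqslant r\leqslant2R_n\}$.

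On $\{r\leqslant R_n\}$, drop the index $n$ and take all derivatives with respect to $\hat g$. Since $g=\psi^{-2}\hat g$ is Einstein, the formula for a conformal change reads
$$3\kappa\psi^{-2}\hat g=\Ric(\hat g)+2\psi^{-1}\nabla^2\psi+\big(\psi^{-1}\Delta\psi-3\psi^{-2}|d\psi|^2\big)\hat g.$$
Substituting $\psi=1+\kappa u/4$, we get
$$\Ric(\hat g)=\frac{\kappa}{\psi}\Big(3\hat g-\frac12\nabla^2u-\frac14(\Delta u)\hat g\Big)+\frac{3\kappa^2}{16\psi^2}\big(|du|^2-4u\big)\hat g.$$
Both parentheses vanish when $\hat g=\e$ and $u=r^2$. So the first is $O(r^{-3})$ and the second is $O(r^{-1})$. Since $|\kappa|r^2\leqslant1$, the bound follows. On compact sets, the first parenthesis converges to $-\frac12h$.
\end{proof}

\subsection{Spherical and hyperbolic orbifolds}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
We first prove \eqref{first}. Fix a vector field $Z$ on $N$ equal to $r\partial_r$ near infinity, and set
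$$k_n=\tfrac12\cL_Z\hat g_n-\hat g_n=O(r^{-4}).$$
The tensor $\E(\hat g_n)$ is divergence-free and compactly supported, hence orthogonal to $\cL_Z\hat g_n$. Its trace is $-\scal(\hat g_n)$. Therefore
$$\int_N\scal(\hat g_n)\,dv_{\hat g_n}=\int_N\langle\E(\hat g_n),k_n\rangle_{\hat g_n}\,dv_{\hat g_n}.$$
By Lemma \ref{flat}, the region $\{R_n\leqslant r\leqslant2R_n\}$ contributes at most $CR_n^{-6}=o(\kappa_n)$ to the right-hand side. On $\{r\leqslant R_n\}$, the integrand is at most $C|\kappa_n|r^{-7}$. On compact sets, $\kappa_n^{-1}\E(\hat g_n)\to-\frac12h$ and
$$k_n\to\tfrac12\cL_Z\gb-\gb=\tfrac12h+\tfrac12\cL_{Z'}\gb,\qquad Z':=Z-\tfrac12\nabla u=O(r^{-2}).$$
Since $h=O(r^{-3})$ is divergence-free, it is orthogonal to $\cL_{Z'}\gb$. By dominated convergence,
\begin{equation}\label{limit}
\frac1{\kappa_n}\int_N\scal(\hat g_n)\,dv_{\hat g_n}\longrightarrow-\frac14\int_N|h|^2\,dv_{\gb}\neq0.
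\end{equation}

On the other hand, $|\kappa_n|\leqslant R_n^{-6}\log R_n$ by \eqref{Rn}. So Lemma \ref{flat} gives $\Ric(\hat g_n)=O(R_n^{\epsilon-6}r^{-\epsilon})$ for every $\epsilon\in(0,1)$, and Proposition \ref{action} applies. It shows that the left-hand side of \eqref{limit} is bounded in absolute value by $C/(|\kappa_n|R_n^6)$, which tends to $0$ by \eqref{Rn}. This contradiction proves Theorem \ref{local}, and hence Theorem \ref{main}.
\end{proof}

\begin{rem}
The vanishing of the Weyl curvature of the orbifold is used only to obtain $|\kappa_n|R_n^6\to\infty$. If it does not vanish, one can only expect $R_n^{-6}$ to be comparable to $|\kappa_n|$, and then \eqref{first} and \eqref{second} are compatible. This agrees with the existence of desingularizations in \cite{biq}.
\end{rem}

\appendix

\section{Function spaces and linear estimates on ALE spaces}\label{app}

\subsection{Function spaces}

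We fix the H\"older exponent $\frac12$ and omit it from the notation. For $\beta\in\RR$, the norm of $C^k_\beta$ on an ALE manifold $(N,\gb)$ is
$$\|T\|_{C^k_\beta}=\sup_N\,r^\beta\Big(\sum_{j\leqslant k}r^j|\nabla^jT|+r^{k+1/2}[\nabla^kT]_{1/2}\Big),$$
where the seminorm is taken over balls of radius a small fixed multiple of $r$. We use two standard facts, see \cite{lm,bar}, and \cite{mar} for H\"older spaces.
\begin{enumerate}
\item For $0<\beta<2$, the map $\Delta:C^{k+2}_\beta\to C^k_{\beta+2}$ is an isomorphism, on functions and on vector fields. The same holds on $\RR^4$.
\item For $\beta\notin\ZZ$, an operator $-\frac12\Delta+\Rm(\gb)*$ on tensors is Fredholm from $C^{k+2}_\beta$ to $C^k_{\beta+2}$.
\end{enumerate}
Since $P(\zeta k_\infty)=O(r^{-6})$, the operator $P:\cX\to\cY$ of Section \ref{sec2} is well defined and Fredholm.

\subsection{An estimate with a growing weight}

\begin{lem}\label{growth}
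Let $0<\epsilon<1$. For all $c\in\mathbf C$ and all $k\in C^3_{\epsilon-2}$ with $\pi k=0$, we have
$$\|k\|_{C^3_{\epsilon-2}}+|c|\leqslant C_\epsilon\|Pk-c\|_{C^1_\epsilon}.$$
\end{lem}

\begin{proof}
By (2), the map $(k,c)\mapsto(Pk-c,\pi k)$ is Fredholm from $C^3_{\epsilon-2}\times\mathbf C$ to $C^1_\epsilon\times\mathbf K$. It therefore suffices to prove that it is injective.

Suppose that $Pk=c$ and $\pi k=0$. Near infinity, the components of $k$ are even functions on $\RR^4$. Since $\gb=\e+O(r^{-4})$ and $c\in C^1_{7/2}$, their Euclidean Laplacians belong to $C^1_{7/2}$. By (1), we can subtract even functions in $C^3_{3/2}$ to make them harmonic outside a ball. An even harmonic function on the exterior of a ball which grows less than quadratically is a constant plus $O(r^{-2})$. Hence $k\in\cX$, and $(k,c)=0$ because \eqref{iso} is an isomorphism.
\end{proof}

\begin{thebibliography}{CGH00}

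\bibitem[And89]{and89} M. T. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989).

\bibitem[And08]{andsurv} M. T. Anderson, \emph{A survey of Einstein metrics on 4-manifolds}, arXiv:0810.4830.

\bibitem[AC91]{ac} M. T. Anderson and J. Cheeger, \emph{Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded}, Geom. Funct. Anal. 1 (1991).

\bibitem[Ban90]{ban} S. Bando, \emph{Bubbling out of Einstein manifolds}, Tohoku Math. J. 42 (1990).

\bibitem[BKN89]{bkn} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

\bibitem[Bar86]{bar} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986).

\bibitem[Biq13]{biq} O. Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. I}, Invent. Math. 192 (2013).

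\bibitem[BH19]{bh} O. Biquard and H.-J. Hein, \emph{The renormalized volume of a 4-dimensional Ricci-flat ALE space}, arXiv:1901.03647.

\bibitem[CGH00]{cgh} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. 173 (2000).

\bibitem[CC97]{cc} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[CN15]{cn} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem[Col97]{col} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem[DO20]{do} A. Deruelle and T. Ozuch, \emph{A \L ojasiewicz inequality for ALE metrics}, arXiv:2007.09937.

\bibitem[GL99]{gl} M. J. Gursky and C. LeBrun, \emph{On Einstein manifolds of non-negative sectional curvature}, Ann. Global Anal. Geom. 17 (1999).

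\bibitem[HO25]{ho} Y. Huang and T. Ozuch, \emph{Regularity of Einstein 5-manifolds via 4-dimensional gap theorems}, arXiv:2512.21317.

\bibitem[Koi83]{koi} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).

\bibitem[LY86]{ly} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem[LM85]{lm} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985).

\bibitem[\L oj65]{loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes (1965).

\bibitem[Mar02]{mar} S. P. Marshall, \emph{Deformations of special Lagrangian submanifolds}, D.Phil. thesis, Oxford (2002).

\bibitem[Ope26]{oai} OpenAI, \emph{Path selection and an elliptic inequality on degenerating Ricci-flat trees}, preprint (2026), github.com/openai/math.

\bibitem[Ozu19a]{ozu1} T. Ozuch, \emph{Noncollapsed degeneration of Einstein 4-manifolds I}, arXiv:1909.12957.

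\bibitem[Ozu19b]{ozu2} T. Ozuch, \emph{Noncollapsed degeneration of Einstein 4-manifolds II}, arXiv:1909.12960.

\bibitem[Ozu21]{ozu} T. Ozuch, \emph{Integrability of Einstein deformations and desingularizations}, arXiv:2105.13193.

\bibitem[Sch88]{sch} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988).

\bibitem[Sim83]{sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[Whi65]{whi} E. F. Whittlesey, \emph{Analytic functions in Banach spaces}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem[Yao26]{yao} Y. Yao, \emph{Resolution of compact Einstein orbifolds in general dimensions}, arXiv:2603.14929.

\end{thebibliography}

\end{document}
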